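\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\n}{\mathfrak n}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{{\bm\alpha}}

\begin{document}
\title{Morse theory for the Sinh-Gordon equation with arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-parameter Sinh-Gordon mean field equation in a bounded planar domain. For all non-critical parameters we compute the real homology of the low sublevels of the associated functional. The Betti numbers are the coefficients of an explicit product over the positive roots of the affine Lie algebra $\widehat{\mathfrak{sl}}_2$. We deduce Morse inequalities, and we determine exactly the chambers of parameters throughout which the problem is solvable in every domain. In simply connected domains the degree is $0$ or $\pm1$, whereas the total Betti number grows like a partition function. The same proof applies to the $SU(\ell+1)$ Toda system.
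\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded connected open set with $b\ge0$ holes, and let $\rho^+,\rho^->0$. This paper is about the problem
\begin{equation}\label{sg}
\begin{cases}
\Delta u+\rho^+\dfrac{e^u}{\int_\Omega e^u dx}-\rho^-\dfrac{e^{-u}}{\int_\Omega e^{-u}dx}=0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{cases}
\end{equation}
which describes the equilibria of a gas of vortices of two signs \cite{JM,On} and is linked to surfaces of constant mean curvature \cite{JWYZ,We}. Its solutions are the critical points in $H^1_0(\Omega)$ of
$$
J(u)=\frac12\int_\Omega|\nabla u|^2dx-\rho^+\log\int_\Omega e^udx-\rho^-\log\int_\Omega e^{-u}dx .
$$
Blow up can occur only at interior points \cite{AJY1}, and by \cite{JWY1,JWYZ} the two local masses at such a point are
\begin{equation}\label{masses}
8\pi\Big(\frac{k(k+1)}2,\frac{k(k-1)}2\Big),\qquad k\in\mathbb Z\setminus\{0\}.
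\end{equation}
Solutions are a priori bounded when $(\rho^+,\rho^-)$ lies in one of the \emph{chambers}
$$
\mathcal C_{m,n}=\big(8\pi m,8\pi(m+1)\big)\times\big(8\pi n,8\pi(n+1)\big),\qquad m,n\in\N=\{0,1,\dots\}.
$$
The variational theory of \eqref{sg} then comes down to one question: what is the topology of $\{J<-L\}$ for large $L$?

For a single exponential the answer is given by the spaces of formal barycenters \cite{DM,KK,Ma}. This explains the degree formula of \cite{CL} and leads to multiplicity results \cite{DeM}. With two exponentials the situation is harder, as the solutions built by Ao, Jevnikar and Yang \cite{AJY2} illustrate. Both signs can concentrate at one point on many different scales, while a residual mass stays diffuse. The Toda system has the same features.

Models accounting for this interaction were found when both parameters lie in the first supercritical interval \cite{Je1,MR} and, for the $SU(3)$ Toda system, when one of them does \cite{JKM}. For arbitrary parameters, the method of \cite{BJMR} projects the two families of concentration points onto disjoint curves, see also \cite{AJY1,Je2}. It detects only part of the homology, and none of it in a simply connected domain. On closed surfaces, the degree was computed in \cite{JWY2} when one parameter is below $16\pi$, and recently in all chambers for the $SU(3)$ Toda system \cite{LLWYZ}. The degree, however, records only an Euler characteristic. Here we compute all the Betti numbers in all chambers.

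\subsection{Homology of the sublevels}
Homology and cohomology are taken with real coefficients. For $(\rho^+,\rho^-)\in\mathcal C_{m,n}$ and large $L$, set
$$
\beta_q(m,n)=\dim H_q\big(H^1_0(\Omega),\{J<-L\}\big).
$$
The positive roots of $\widehat{\mathfrak{sl}}_2$ form the set
\begin{equation}\label{roots}
\mathcal R=\big\{(k+1,k),\ (k,k+1),\ (k+1,k+1):\ k\in\N\big\}.
\end{equation}

\begin{theorem}\label{main}
The numbers $\beta_q(m,n)$ depend only on $q,m,n,b$, and
\begin{equation}\label{series}
\sum_{q,m,n}\beta_q(m,n)\,t^qx^my^n=\frac1{(1+tx)(1+ty)}\prod_{(i,j)\in\mathcal R}\frac{1+t^{2i+2j-1}x^iy^j}{(1-t^{2i+2j}x^iy^j)^{b}} .
\end{equation}
\end{theorem}

At $y=0$ the product is $(1-t^2x)^{-b}$, the known answer for barycenters. If $\Omega$ is simply connected, then $\beta_q(m,n)$ counts the ways of writing $(m,n)$ as a sum of $2(m+n)-q$ distinct roots other than $(1,0)$ and $(0,1)$. For example:
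$$
\begin{array}{c|cccccc}
(m,n)&(1,1)&(2,1)&(2,2)&(3,2)&(3,3)&(4,4)\\ \hline
\sum_q\beta_qt^q&t^3&t^5&t^7&t^8+t^9&2t^{10}+t^{11}&t^{13}+3t^{14}+t^{15}
\end{array}
$$
For $b=0$ and $t=-1$, Jacobi's triple product identity turns \eqref{series} into
$$
\frac1{(1-x)(1-y)}\sum_{k\in\mathbb Z}(-1)^kx^{k(k+1)/2}y^{k(k-1)/2},
$$
where one recognizes the masses \eqref{masses}. The coefficients of this series are $0$ or $\pm1$. So nearly all of the homology is invisible to the degree.

\subsection{Existence and multiplicity}
Write $\operatorname{ind}u$ and $\operatorname{null}u$ for the Morse index and the nullity of a critical point of $J$, and put
$$
s(m,n)=\min\{m,n\}-\tfrac12|m-n|\big(|m-n|+1\big).
$$
The condition $s(m,n)\ge0$ says that $\mathcal C_{m,n}$ is contained in the region
\begin{equation}\label{parabola}
(\rho^+-\rho^-)^2<8\pi(\rho^++\rho^-).
\end{equation}

\begin{theorem}\label{exist}
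Let $(\rho^+,\rho^-)\in\mathcal C_{m,n}$.
\begin{itemize}
\item[1.] If $\beta_q(m,n)\neq0$, then \eqref{sg} has a solution with $\operatorname{ind}u\le q\le\operatorname{ind}u+\operatorname{null}u$. If all solutions are non-degenerate, at least $\beta_q(m,n)$ of them have index $q$.
\item[2.] If $s=s(m,n)\ge0$, then \eqref{sg} is solvable in every $\Omega$. Moreover $\sum_q\beta_q(m,n)$ is at least the number of partitions of $s$ into distinct parts, which is $e^{(\pi+o(1))\sqrt{s/3}}$ as $s\to\infty$.
\item[3.] If $s(m,n)<0$, then $\mathcal C_{m,n}$ contains a non-empty open set of parameters for which \eqref{sg} has no solution in a disc.
\end{itemize}
\end{theorem}

Thus a chamber consists of parameters that are solvable in every domain if and only if it passes the Pohozaev test \eqref{parabola}. No symmetry or hole is needed, and the result includes infinitely many chambers of degree zero, such as $\mathcal C_{3,2}$.

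\subsection{Toda systems}
Let $A$ be the Cartan matrix of $SU(\ell+1)$. The system
\begin{equation}\label{toda}
\Delta u_i+\sum_{j=1}^\ell A_{ij}\rho_j\frac{e^{u_j}}{\int_\Omega e^{u_j}dx}=0\ \mbox{ in }\Omega,\qquad u_i=0\ \mbox{ on }\partial\Omega,
\end{equation}
has the functional $\frac12\sum(A^{-1})_{ij}\int_\Omega\nabla u_i\cdot\nabla u_j-\sum\rho_i\log\int_\Omega e^{u_i}$. For $\rho_i\in(4\pi m_i,4\pi(m_i+1))$ we define $\beta_q(m_1,\dots,m_\ell)$ as before.

\begin{theorem}\label{todathm}
The number $\beta_q(m_1,\dots,m_\ell)$ is the coefficient of $t^qx_1^{m_1}\cdots x_\ell^{m_\ell}$ in
$$
\prod_{i=1}^\ell\frac1{1+tx_i}\ \prod_{1\le i\le j\le\ell}\frac{1+t^{2(j-i)+1}x_i\cdots x_j}{(1-t^{2(j-i)+2}x_i\cdots x_j)^b},
$$
and the first part of Theorem \ref{exist} holds for \eqref{toda}.
\end{theorem}

The proof has two parts. The analytic part shows that the low sublevels of $J$ have the homology of a simple space $Z$. It consists of the pairs of measures with masses $\rho^\pm$ having an atom strictly outside the parabola which bounds \eqref{parabola}. Nothing is assumed about the rest of the measures, so residual masses and bubble towers need no separate treatment. We use the dual formulation of the problem, as in \cite{SW}, and a multi-scale version of the improved Moser--Trudinger inequality of \cite{ChLi}.

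The topological part computes the cohomology of $Z$ by means of a complex of sheaves built from the nilpotent part $\n$ of $\widehat{\mathfrak{sl}}_2$. It works because the weights of $\Lambda\n$ lie on or inside the same parabola, while the weights of $H^*(\n)$ lie on it: up to the factor $8\pi$, the nonzero ones are the masses \eqref{masses}. The sheaves $\A_\lambda$ used below are a de Rham form of the Chevalley complexes of Beilinson--Drinfeld \cite{BD} and Braverman--Gaitsgory \cite{BG}. The idea of controlling them by the vanishing of stalks and costalks comes from \cite{Ga}. To our knowledge, their extension to measures with real masses and their link with mean field equations are new. We do not address torsion, closed surfaces or critical parameters.

Section \ref{s2} sets up a common framework for \eqref{sg} and \eqref{toda}. Section \ref{s3} computes the cohomology of $Z$. Section \ref{s4} compares $Z$ with the low sublevels and proves the three theorems.

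\section{Preliminaries}\label{s2}

From now on $A$ is either $\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$, with $\ell=2$, or the Cartan matrix of $SU(\ell+1)$. Choose vectors $a_1,\dots,a_\ell$ spanning a Euclidean space $V$, with $a_i\cdot a_j=A_{ij}$. Fix $r\in(0,\infty)^\ell$ with no integer entry. On $\mathcal H=H^1_0(\Omega;V)$, normed by $\|u\|=\|\nabla u\|_2$, consider
$$
J_\theta(u)=\frac\theta2\|u\|^2-4\pi\sum_ir_i\log\int_\Omega e^{a_i\cdot u}dx .
$$
In the first case $a_1=-a_2=\sqrt2$, and $J(\sqrt2u)=2J_1(u)$ for $(\rho^+,\rho^-)=8\pi r$. In the second, $J_1$ is the functional of \eqref{toda}, with $u_i=a_i\cdot u$ and $\rho=4\pi r$. Critical points of $J_\theta$ solve the same problem with $r/\theta$ in place of $r$.

Inequalities and integer parts of vectors are meant entrywise. For $m\in[0,\infty)^\ell$ put
$$
|m|=\sum_im_i,\qquad Q(m)=\tfrac12\,m\cdot Am-|m| .
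$$
The function $Q$ is convex. We call $m$ \emph{$\theta$-supercritical} if $Q(m/\theta)>0$, that is, $m\cdot Am>2\theta|m|$. This forces $|m|>\theta$.

We rely on two known results. The first is the a priori bound of \cite{AJY1}, which rests on the quantization theorems of \cite{JWY1} for \eqref{sg} and of \cite{LYZ} for \eqref{toda}.

\begin{theorem}\label{compact}
There are $\ve_0,R>0$ such that, for $|\theta-1|\le\ve_0$, every critical point of $J_\theta$ satisfies $\|u\|<R$.
\end{theorem}

We take $\ve_0<\frac12$ so small that, for these $\theta$, the vector $r/\theta$ has no integer entry and has integer part $\mathbf m:=\lfloor r\rfloor$. All values of $\theta$ below satisfy $|\theta-1|<\ve_0$ unless stated otherwise.

Let $\n$ be the positive part of the split real Kac--Moody algebra with Cartan matrix $A$. It is graded by \emph{weights} in $\N^\ell$, and it is the sum of one-dimensional spaces $\n_\alpha$, $\alpha\in\mathcal R$. In the first case $\mathcal R$ is \eqref{roots}. In the second it consists of the indicator vectors of the intervals $\{i,\dots,j\}$. The roots with $|\alpha|=1$ are called simple. The exterior algebra $\Lambda\n^*$ and the Lie algebra cohomology $H^*(\n)$ inherit a grading by weights in $\N^\ell$. The second result is due to Kostant \cite{Ko} and, in the affine case, to Garland and Lepowsky \cite{GL}.

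\begin{theorem}\label{kostant}
Every weight $\lambda$ of $\Lambda\n^*$ satisfies $Q(\lambda)\le0$. Every weight $\lambda$ of $H^*(\n)$ satisfies $Q(\lambda)=0$.
\end{theorem}

For \eqref{roots} the first assertion is immediate: a sum $\lambda$ of distinct roots with $|\lambda_1-\lambda_2|=j$ has $|\lambda|\ge1+3+\dots+(2j-1)=j^2$.

The next lemma replaces the Palais--Smale condition. The device is in the spirit of Lucia \cite{Lu}.

\begin{lemma}\label{deform}
There is $L_0$ such that every inclusion between two of the sets $\{J_\theta<-L\}$, $L\ge L_0$, is a weak homotopy equivalence. Moreover, the first part of Theorem \ref{exist} holds for $J_1$ with $\beta_q=\dim H_q(\mathcal H,\{J_1<-L\})$.
\end{lemma}

\begin{proof}
We have $\nabla J_\theta(u)=\theta u-\Psi(u)$, with $\Psi$ smooth and compact. For $\|u\|\ge R$, let $g(u)$ be the point of least norm of the segment $\{\nabla J_\theta(u):|\theta-1|\le\ve_0\}$. Then $g$ is locally Lipschitz and $\langle\nabla J_\theta,g\rangle\ge\|g\|^2$ for all these $\theta$. By Theorem \ref{compact} and the compactness of $\Psi$, the norm $\|g\|$ is bounded away from zero on bounded sets.

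Let $L_0$ exceed all the values $|J_\theta(u)|$ with $\|u\|\le R+1$ and $|\theta-1|\le\ve_0$. The flow of $-g/\|g\|$ is defined for all positive times on each $\{J_\theta<-L\}$ and leaves this set invariant. Along a trajectory $J_{1+\ve_0}$ decreases. If some $J_\theta$ with $\theta<1+\ve_0$ stayed bounded below, then
$$
\|u\|^2=\frac{2(J_{1+\ve_0}-J_\theta)}{1+\ve_0-\theta}
$$
would stay bounded. But then $J_\theta$ would decrease at a definite rate, a contradiction. Hence every compact subset of one of our sublevels flows into any other in finite time. This proves the first assertion.

Now interpolate between $\nabla J_1$ on $\{\|u\|\le R\}$ and $g$ on $\{\|u\|\ge R+1\}$. Along the resulting descending flow, $J_1$ decreases, and $J_{1+\ve_0}$ never exceeds the maximum of $L_0$ and its initial value. So bounded sets stay bounded as long as $J_1\ge-L$. Since $J_1$ satisfies the Palais--Smale condition on bounded sets, the usual deformation lemmas hold for compact families. The Morse inequalities follow as in \cite{Ch} when all critical points are non-degenerate. In general the critical set is compact and the Hessians are compact perturbations of the identity. We apply the inequalities to Marino--Prodi perturbations \cite{MP} of $J_1$ near this set, and pass to the limit.
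\end{proof}

Let $\M_r$ be the set of $\ell$-tuples $\mu$ of non-negative measures on $\Omega$ with $\mu(\Omega)=r$, and write $\M=\M_r$ and $|\mu|=\sum\mu_i$. We use the narrow topology. It is given by the Wasserstein distance $W_1$, whose balls are convex. The Dirac mass at $x$ is denoted by $[x]$. The \emph{space of supercritical measures} is
$$
Z_\theta=\big\{\mu\in\M:\ \mu(\{x\})\mbox{ is $\theta$-supercritical for some }x\in\Omega\big\}.
$$
It decreases as $\theta$ increases.

Let $X\subset\M$ be the set of measures with densities in $L^2$, endowed with the $L^2$ topology. With $G$ the Dirichlet Green function and $\omega=\sum a_if_i$, define on $X$
$$
\E(f)=2\pi\iint G(x,y)\,\omega(x)\cdot\omega(y)\,dxdy\ge0,\qquad
\F_\theta(f)=\sum_i\int_\Omega f_i\log\frac{f_i}{r_i}\,dx-\frac{\E(f)}\theta ,
$$
and set $X^L_\theta=\{\F_\theta<-L\}$.

\begin{lemma}\label{dual}
The map $u\mapsto f(u)=\big(r_ie^{a_i\cdot u}/\int_\Omega e^{a_i\cdot u}\big)_i$ is a homotopy equivalence from $\{J_\theta<-4\pi L\}$ to $X^L_\theta$.
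\end{lemma}

\begin{proof}
The functional
$$
\Phi(u,f)=\frac\theta2\|u\|^2-4\pi\int_\Omega u\cdot\omega\,dx+4\pi\sum_i\int_\Omega f_i\log\frac{f_i}{r_i}\,dx
$$
is convex in each variable. Its minimum in $f$ is $J_\theta(u)$, attained at $f(u)$. Its minimum in $u$ is $4\pi\F_\theta(f)$, attained at $u(f)=\frac{4\pi}\theta(-\Delta)^{-1}\omega$. So these two continuous maps exchange the two sublevels. By separate convexity, the segments from $u$ to $u(f(u))$ and from $f$ to $f(u(f))$ stay in the sublevels.
\end{proof}

We shall use two operations on measures. The first is smoothing. Take a finite partition of unity $(\varphi_j)$ on $\overline\Omega$ with supports of diameter less than $\ve$, and smooth probability densities $\eta_j$ supported in $\Omega\cap\{\varphi_j>0\}$. Then $\Pi_\ve\mu=\sum_j(\int\varphi_jd\mu)\,\eta_j$ depends continuously on $\mu$ as an element of $L^2$, and $W_1(\Pi_\ve\mu,\mu)=O(\ve)$.

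The second is contraction. Fix a smooth non-increasing $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $B_{2s}(x)\subset\Omega$ and $\sigma\in[0,1]$, let
\begin{equation}\label{P}
P^{x,s}_\sigma(y)=y-(1-\sigma)\,\zeta\big(|y-x|/s\big)\,(y-x).
\end{equation}
This map moves points along segments towards $x$. It is the identity outside $B_{2s}(x)$ and the homothety of ratio $\sigma$ on $B_s(x)$. The singular values of its differential lie in $[\sigma,1+C(1-\sigma)]$, and it is a diffeomorphism when $\sigma>0$.

Finally, let $d_\Omega$ be the distance to $\partial\Omega$ and $H$ the regular part of $G$. The maximum principle, with interior and exterior tangent discs, gives
\begin{equation}\label{green}
|\nabla_xH(x,y)|\le\frac1{2\pi d_\Omega(x)},\qquad 2\pi G(x,y)=\log^+\frac{d_\Omega(x)}{|x-y|}+O(1).
\end{equation}

\section{The space of supercritical measures}\label{s3}

Let $\mathcal B$ be the free graded-commutative algebra on the following generators:
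\begin{itemize}
\item one of weight $\alpha$ and degree $2|\alpha|-1$ for each non-simple $\alpha\in\mathcal R$;
\item $b$ of weight $\alpha$ and degree $2|\alpha|$ for each $\alpha\in\mathcal R$.
\end{itemize}
Its Poincar\'e series is the product in Theorem \ref{main} or in Theorem \ref{todathm}, according to the choice of $A$.

\begin{proposition}\label{top}
The singular cohomology $H^*(\M,Z_\theta)$ is isomorphic to the part $\mathcal B_{\mathbf m}$ of weight $\mathbf m$. For $\theta<\theta'$, the inclusion $Z_{\theta'}\subset Z_\theta$ is an isomorphism in homology.
\end{proposition}

We refer to \cite{Br,KS} for sheaf theory, and write $\HH^*$ for hypercohomology.

\subsection{A complex of sheaves}
Let $\mathscr E_c$ be the algebra of smooth compactly supported differential forms on $\Omega$. Let $C$ be the algebra of continuous Chevalley--Eilenberg cochains of the differential graded Lie algebra $\mathscr E_c\otimes\n$. We describe it after fixing a basis vector in each $\n_\alpha$.

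An element of $C$ is a finite family $T=(T_\ba)$, indexed by tuples $\ba=(\alpha_1,\dots,\alpha_k)\in\mathcal R^k$ with $k\ge0$. Each $T_\ba$ is a current on $\Omega^k$, that is, a form with distribution coefficients. The family is alternating under simultaneous permutations of the roots and of the factors of $\Omega^k$. We call $k$ the \emph{length} and $\lambda=\sum\alpha_j$ the weight. A $q$-form $T_\ba$ is given the degree $q-k+2|\lambda|$, which is the usual degree shifted by the even number $2|\lambda|$.

The differential is $d+\partial$. Up to sign, $d$ is the exterior derivative. The operator $\partial$ is dual to the bracket: it is a combination of push-forwards along the diagonal embeddings $\Omega^k\to\Omega^{k+1}$, which split a root as a sum of two roots. It preserves the weight, and raises the length by one and the form degree by two.

Let $\chi\in C$ be the cochain of length one equal to the constant function $1$ at the simple roots and to $0$ at the others. It has degree one, and it is closed because a simple root is not a sum of two positive roots. Hence
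$$
\mathbf d=d+\partial+\chi\wedge
$$
has degree one and satisfies $\mathbf d^2=0$. We equip $C$ with this differential.

Given $\mu\in\M$, call $(\ba,\mathbf x)$, with $\mathbf x\in\Omega^k$, \emph{admissible} if $\theta\sum_j\alpha_j[x_j]\le\mu$. There are finitely many admissible pairs. Let $N_\mu\subset C$ consist of the $T$ such that $T_\ba$ vanishes near $\mathbf x$ for every admissible pair. It is stable under $\mathbf d$, since admissibility is preserved by merging two roots placed at the same point and by deleting a root.

For $\ba$ of weight $\lambda\le\mathbf m$, the map
\begin{equation}\label{pi}
\pi:\Omega^k\times\M_{r-\theta\lambda}\to\M,\qquad(\mathbf x,\nu)\mapsto\theta\sum_j\alpha_j[x_j]+\nu,
\end{equation}
has finite fibres. It is proper, because convergent sequences in $\M$ are tight. Therefore the condition $T\in N_\mu$ is open in $\mu$, and the $N_\mu$ form a subsheaf of the constant sheaf $C$ on $\M$. We define $\K=\K_\theta$ to be the quotient.

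Thus $\K$ is a bounded complex of sheaves, whose stalk at $\mu$ consists of the alternating families of germs of currents at the admissible pairs. Its part of length $k$ is the alternating part of $\bigoplus_\ba\pi_*p^{-1}\mathscr D'$. Here $p$ is the projection to $\Omega^k$, and $\mathscr D'$ is the de Rham complex of sheaves of currents, a soft resolution of $\R$. The terms of nonzero weight form a subcomplex $\K^+$, and
\begin{equation}\label{aug}
0\to\K^+\to\K\to\R_{\M}\to0
\end{equation}
is exact. We will show that $\K$ is acyclic on $Z_\theta$, and that $\K^+$ does not distinguish $Z_\theta$ from $\M$.

\subsection{Stalks and global cohomology}
We begin with an algebraic remark. Let $\Lambda$ be a free graded-commutative algebra whose generators have weights in $\N^\ell$. Suppose that they include odd elements $e_1,\dots,e_\ell$ whose weights are the simple roots, and let $\Lambda'$ be generated by the others. Let $\Lambda_{\le m}$ be the quotient of $\Lambda$ by the monomials whose weight is not $\le m$. Then
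\begin{equation}\label{koszul}
H^*\big(\Lambda_{\le m},\ (e_1+\dots+e_\ell)\wedge\big)=\Lambda'_{\lfloor m\rfloor}.
\end{equation}
Indeed, the complex is a direct sum over the monomials $w\in\Lambda'$ of weight $\lambda\le m$. The summand of $w$ is the exterior algebra on the $e_i$ with $\lambda_i+1\le m_i$. It is acyclic unless there is no such $i$.

\begin{lemma}\label{stalk}
The stalk $\K_\mu$ is acyclic for every $\mu\in Z_\theta$.
\end{lemma}

\begin{proof}
Filter $\K_\mu$ by length. By the Poincar\'e lemma, its $d$-cohomology consists of constants and equals
$$
\bigotimes_{x\in\Omega}(\Lambda\n^*)_{\le\mu(\{x\})/\theta},
$$
where all but finitely many factors are $\R$. Since $\partial$ raises the form degree, the induced differential is $\chi\wedge$. It suffices to show that one factor is acyclic.

Choose $x$ such that $m=\mu(\{x\})/\theta$ has $Q(m)>0$. If the corresponding factor were not acyclic, then by \eqref{koszul} the vector $\lfloor m\rfloor$ would be a sum of distinct non-simple roots. Every vertex of the cube $\lfloor m\rfloor+[0,1]^\ell$ would then be a weight of $\Lambda\n^*$. Theorem \ref{kostant} and the convexity of $Q$ would give $Q(m)\le0$, a contradiction.
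\end{proof}

\begin{lemma}\label{global}
The natural map $H^*(C_{\le\mathbf m},\mathbf d)\to\HH^*(\M,\K)$ is an isomorphism, and $H^*(C_{\le\mathbf m},\mathbf d)\cong\mathcal B_{\mathbf m}$.
\end{lemma}

\begin{proof}
Filter both sides by length. The map $\pi$ in \eqref{pi} is finite and $\M_{r-\theta\lambda}$ is convex, so $\HH^*(\M,\pi_*p^{-1}\mathscr D')=H^*(\Omega^k)$. This is also the cohomology of the global currents on $\Omega^k$, and the first assertion follows.

For each hole choose a smooth function $\psi_j$, equal to $1$ near its boundary and to $0$ outside a thin collar, the collars being disjoint. Let $B\subset\mathscr E_c$ be spanned by $d\psi_1,\dots,d\psi_b$ and by one $2$-form of integral $1$. Then $B$ maps isomorphically onto $H^*_c(\Omega)$, and all products in $B$ vanish. So $B\otimes\n$ is an abelian subalgebra of $\mathscr E_c\otimes\n$ with zero differential.

Restriction of cochains to $B\otimes\n$ is a chain map. By Poincar\'e duality and the K\"unneth formula, it is a quasi-isomorphism on each graded piece of the length filtration. Its target is $(\Lambda_{\le\mathbf m},\chi\wedge)$, where $\Lambda$ has, for every $\alpha\in\mathcal R$, one generator of degree $2|\alpha|-1$ and $b$ generators of degree $2|\alpha|$. The cochain $\chi$ restricts to the sum of the odd generators of simple weight. Now apply \eqref{koszul}.
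\end{proof}

\subsection{The terms of nonzero weight}
Fix $0\ne\lambda\le\mathbf m$. Let $\Omega^{(\lambda)}=\prod_i\operatorname{Sym}^{\lambda_i}\Omega$. Its points are the divisors $D=\sum_j\lambda^j[x_j]$, with distinct $x_j\in\Omega$ and nonzero multiplicities $\lambda^j\in\N^\ell$ adding up to $\lambda$.

For each $\ba$ of weight $\lambda$, push $\mathscr D'$ forward by the finite map
\begin{equation}\label{add}
\Omega^k\to\Omega^{(\lambda)},\qquad\mathbf x\mapsto\sum_j\alpha_j[x_j].
\end{equation}
The alternating families of sections form a complex $(\A_\lambda,d+\partial)$ of sheaves on $\Omega^{(\lambda)}$. The graded piece of weight $\lambda$ of $\K^+$ is $\pi_*p^{-1}\A_\lambda$, where now
$$
\Omega^{(\lambda)}\xleftarrow{\ p\ }\Omega^{(\lambda)}\times\M_{r-\theta\lambda}\xrightarrow{\ \pi\ }\M,\qquad\pi(D,\nu)=\theta D+\nu .
$$
Stratify $\Omega^{(\lambda)}$ by the unordered list of multiplicities. Each stratum $S$ is a manifold, and we denote its inclusion by $j_S$. We call $S$ \emph{critical} if $Q(\lambda^j)=0$ for all its multiplicities.

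\begin{lemma}\label{costalk}
In the derived category, $\A_\lambda$ is an iterated extension of shifts of complexes $Rj_{S*}\mathcal L$, with $S$ critical and $\mathcal L$ a local system on $S$.
\end{lemma}

\begin{proof}
Remove closed strata one at a time and use the triangles $i_*i^!\to\mathrm{id}\to Rj_*j^{-1}$. This exhibits $\A_\lambda$ as an iterated extension of the complexes $Rj_{S*}j_S^!\A_\lambda$.

The preimage of $S$ under \eqref{add} is a submanifold of $\Omega^k$ and a finite covering of $S$. By the length filtration and the Thom isomorphism, $j_S^!\A_\lambda$ is bounded and has locally constant cohomology sheaves. Up to a shift, their stalks at $D\in S$ are the local cohomology groups $\HH^*_{\{D\}}(\A_\lambda)$. We must show that these vanish when $S$ is not critical.

Take disjoint small discs $B_j$ centred at the points $x_j$ of $D$, and let $O=\prod_jB_j^{(\lambda^j)}$. The preimage of $O$ under \eqref{add} is a disjoint union of polydiscs, each containing exactly one preimage of $D$. Hence $\HH^*_{\{D\}}(\A_\lambda)=\HH^*_c(O,\A_\lambda)$, and the latter is computed by compactly supported currents.

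These currents are the continuous cochains of $\bigoplus_j\mathscr E(B_j)\otimes\n$ having weight $\lambda^j$ in the $j$-th summand, where $\mathscr E(B_j)$ denotes all smooth forms on $B_j$. By the Poincar\'e lemma and the length filtration, restriction to the subalgebra $\bigoplus_j\n$ of constant functions is a quasi-isomorphism. Therefore, up to a shift,
$$
\HH^*_{\{D\}}(\A_\lambda)\cong\bigotimes_jH^*(\n)_{\lambda^j}.
$$
By Theorem \ref{kostant}, this is zero unless $S$ is critical.
\end{proof}

\begin{lemma}\label{restrict}
For every open set $\U\supset Z_\theta$, restriction $\HH^*(\M,\K^+)\to\HH^*(\U,\K^+)$ is an isomorphism.
\end{lemma}

\begin{proof}
By the weight filtration and Lemma \ref{costalk}, it is enough to treat $\pi_*p^{-1}Rj_{S*}\mathcal L$ with $S$ critical. Write $\M'=\M_{r-\theta\lambda}$. Since $\M'$ has a basis of convex open sets, $p^{-1}Rj_{S*}\mathcal L=R(j_S\times\mathrm{id})_*p^{-1}\mathcal L$. So the map in question is
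$$
H^*(S\times\M',p^{-1}\mathcal L)\to H^*(W,p^{-1}\mathcal L),\qquad W=\{(D,\nu)\in S\times\M':\theta D+\nu\in\U\}.
$$
Both spaces are metrizable and locally contractible, so this is singular cohomology with local coefficients. It suffices to prove that $p:W\to S$ is a weak homotopy equivalence.

All entries of $r-\theta\lambda$ are positive. We can thus choose $\eta>0$ and an absolutely continuous $\nu_*$ such that $\nu_D:=\eta D+\nu_*\in\M'$ for all $D\in S$. For $0<\tau\le1$ and $\nu\in\M'$, the measure
$$
\theta D+(1-\tau)\Pi_\ve\nu+\tau\nu_D
$$
has the atoms $(\theta+\tau\eta)\lambda^j$. They are $\theta$-supercritical, because $Q(\lambda^j)=0$ gives $Q(c\lambda^j)=c(c-1)|\lambda^j|>0$ for $c>1$. So this measure lies in $Z_\theta\subset\U$. In particular $D\mapsto(D,\nu_D)$ is a section of $p:W\to S$.

Consider now a compact family in $W$. If $\ve$ and $\tau$ are small, the segment from $\nu$ to $(1-\tau)\Pi_\ve\nu+\tau\nu_D$ keeps the family in $W$, since $\U$ is open. We then raise $\tau$ to $1$. This deforms the family inside $W$ into the section, without changing $D$, and the claim follows.
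\end{proof}

\noindent{\bf Proof of Proposition \ref{top}.}
We first check that $Z_\theta$ is locally contractible. Let $\mu_0$ have a $\theta$-supercritical atom at $x$. Take $s$ small, and then $\mu\in Z_\theta$ close to $\mu_0$. Push $\mu$ forward by $P^{x,s}_\sigma$, letting $\sigma$ go from $1$ to $0$. For $\sigma>0$ the masses of the atoms do not change. For $\sigma=0$ there is an atom at $x$ with mass close to $\mu_0(\{x\})$, and this remains true on the segment from this measure to $\mu_0$. The whole homotopy stays in $Z_\theta$ and close to $\mu_0$. Hence the sheaf cohomology of $(\M,Z_\theta)$ is its singular cohomology.

In a metrizable space, the sheaf cohomology of any subset is the direct limit of that of its open neighbourhoods \cite[II.10]{Br}. So Lemma \ref{restrict} gives $\HH^*(\M,Z_\theta;\K^+)=0$. By \eqref{aug} and Lemmas \ref{stalk} and \ref{global}, all the arrows in
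$$
H^*(\M,Z_\theta)\leftarrow\HH^*(\M,Z_\theta;\K_\theta)\to\HH^*(\M,\K_\theta)\leftarrow H^*(C_{\le\mathbf m},\mathbf d)\cong\mathcal B_{\mathbf m}
$$
are isomorphisms. For $\theta<\theta'$, the complex $\K_{\theta'}$ is a quotient of $\K_\theta$. The quotient map and the inclusion $Z_{\theta'}\subset Z_\theta$ commute with these arrows, and they act as the identity on $C_{\le\mathbf m}$. This gives the second assertion. \qed

\section{The low sublevels}\label{s4}

Let $\delta>0$ be small. We say that a disc $B_s(x)$ is \emph{$\delta$-isolated} for $\mu\in\M$ if
$$
\overline B_{s/\delta}(x)\subset\Omega\qquad\mbox{and}\qquad|\mu|\big(\overline B_{s/\delta}(x)\setminus B_{\delta s}(x)\big)<\delta .
$$
Its \emph{mass} is $m=\int\zeta(|y-x|/s)\,d\mu(y)$. Every Borel set between $B_{\delta s}(x)$ and $\overline B_{s/\delta}(x)$ then has measure $m+O(\delta)$. We also note that, if $s'\le s$ and $|\mu|(B_{\delta s'}(x'))\ge\delta$, then
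\begin{equation}\label{dich}
|x'-x|<2\delta s\qquad\mbox{or}\qquad|x'-x|>s/\delta-\delta s,
\end{equation}
since $B_{\delta s'}(x')$ cannot lie in the annulus.

Let $\U(\theta,\delta)$ be the set of $\mu\in\M$ having a $\delta$-isolated disc with $\theta$-supercritical mass. This set is open and contains $Z_\theta$. It grows when $\theta$ decreases or $\delta$ increases. In this section the constants in $O(\cdot)$ and the constants $C$ depend only on $\Omega$, $A$ and $r$.

\subsection{An improved inequality}

\begin{lemma}\label{improved}
Let $\theta'<\theta$. For every sufficiently small $\delta$ there is $L$ such that $X^L_\theta\subset\U(\theta',\delta)$.
\end{lemma}

\begin{proof}
Let $f\in X\setminus\U(\theta',\delta)$, so that $m\cdot Am\le2\theta'|m|$ for every $\delta$-isolated disc. We bound $\F_\theta(f)$ from below. Write $|f|(E)$ and $\omega(E)$ for integrals over $E$, and let $f^*$ be the Hardy--Littlewood maximal function of $|f|=\sum f_i$. By \eqref{green},
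\begin{equation}\label{scales}
\E(f)=\int_0^\infty e(s)\frac{ds}s+O(1),\qquad e(s)=\int_{\{d_\Omega>s\}}\omega(B_s(y))\cdot\omega(y)\,dy .
\end{equation}

\smallskip\noindent{\bf Step 1. A single scale.}
Fix $s$. Call a point $y$ with $d_\Omega(y)>s$ \emph{bad} if $B_s(y)$ is not $\delta$-isolated. Otherwise call it \emph{heavy} if $|f|(B_s(y))\ge\sqrt\delta$, and \emph{light} if not. Take a maximal family of heavy points $x_j$ with disjoint discs $B_s(x_j)$, and let $m_j$ be their masses. By \eqref{dich}, these discs contain all the heavy points.

For $y\in B_{\delta s}(x_j)$ we have $\omega(B_s(y))=\omega(B_s(x_j))+O(\delta)$, and the rest of $B_s(x_j)$ has measure $O(\delta)$. So $B_s(x_j)$ contributes to $e(s)$ the amount
$$
m_j\cdot Am_j+O(\delta)\le\big(2\theta'+C\sqrt\delta\big)\,|f|(B_s(x_j)).
$$
On $B_s(x_j)$ we have $4\pi s^2f^*\ge\sqrt\delta$. At a light point, $|f|(B_s(y))\le\min\{\sqrt\delta,\pi s^2f^*(y)\}$. Hence
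$$
e(s)\le\int_{\{d_\Omega>s\}}\Big[(2\theta'+C\sqrt\delta)\,\mathbf 1_{\{4\pi s^2f^*\ge\sqrt\delta\}}+C\min\{\sqrt\delta,\pi s^2f^*\}+C\,\mathbf 1_{\rm bad}\Big]|f|\,dy .
$$

\smallskip\noindent{\bf Step 2. Summing the scales.}
Fix $y$. The scales $s\in[\delta d_\Omega(y),d_\Omega(y))$ have $ds/s$-measure $\log\frac1\delta$. Moreover
$$
\int_0^\infty|f|\big(\overline B_{s/\delta}(y)\setminus B_{\delta s}(y)\big)\frac{ds}s=2|r|\log\frac1\delta .
$$
So the scales at which $y$ is bad have $ds/s$-measure at most $C_\delta$. Integrating Step 1 in $s$ and using \eqref{scales}, we get
$$
\E(f)\le\big(\theta'+C\sqrt\delta\big)\int_\Omega|f|\log^+f^*\,dy+C_\delta .
$$
By the weak type $(1,1)$ inequality, $\int_\Omega(f^*)^{1/(1+\delta)}\le C_\delta$. Jensen's inequality then gives
$$
\int_\Omega|f|\log^+f^*\le(1+\delta)\int_\Omega|f|\log|f|+C_\delta\le(1+\delta)\sum_i\int_\Omega f_i\log\frac{f_i}{r_i}+C_\delta .
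$$
The last sum is bounded below on $X$. If $(1+\delta)(\theta'+C\sqrt\delta)\le\theta$, we conclude that $\F_\theta(f)\ge-C_\delta$.
\end{proof}

\subsection{Contracting the supercritical clusters}
The next lemma provides one deformation which serves both for $Z_\theta$ and for the sublevels.

\begin{lemma}\label{contract}
Let $\theta'<\theta$. There is $c>0$ such that the following holds for all sufficiently small $\delta$. For every compact metric space $K$ and every continuous $h:K\to\U(\theta,\delta)$, there is a homotopy $h_\tau:K\to\U(\theta',2\delta)$, $\tau\in[0,1]$, with $h_0=h$ and with the following properties.
\begin{itemize}
\item[1.] $h_1(K)\subset Z_{\theta'}$. If $h(z)\in Z_{\theta'}$, then $h_\tau(z)\in Z_{\theta'}$ for all $\tau$.
\item[2.] If $h$ is a continuous map into $X$, then so is $(z,\tau)\mapsto h_\tau(z)$ on $K\times[0,1)$, and
$$
\F_{\theta'}(h_\tau(z))\le\F_{\theta'}(h(z))-c\log\frac1{1-\tau}.
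$$
\end{itemize}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1. One disc.}
Let $B_s(x)$ be $2\delta$-isolated for $f\in X$, with mass $m$. Let $P=P^{x,s}_\sigma$ with $\sigma=e^{-t}$, $t\geq0$. We claim that
\begin{equation}\label{one}
\F_{\theta'}(P_\#f)-\F_{\theta'}(f)\le t\Big(2|m|-\frac{m\cdot Am}{\theta'}+O(\delta)\Big).
\end{equation}
We have $\log\det DP\ge-2t$ everywhere, and $\log\det DP=0$ outside $B_{2s}(x)$. So the entropy term increases by at most $t(2|m|+O(\delta))$.

For the energy, consider $\log\big(|y-y'|/|Py-Py'|\big)$. It is $O(t)$ for all pairs. It equals $t$ if both points are in $B_s(x)$, and $0$ if neither is in $B_{2s}(x)$. It is $O(\delta t)$ if one point is in $B_s(x)$ and the other is outside $B_{s/2\delta}(x)$, because $|Py-y|\le2st$. The remaining pairs have measure $O(\delta)$. Finally, $H(Py,Py')-H(y,y')=O(\delta t)$ by \eqref{green}. Therefore $\E(P_\#f)-\E(f)=t\,(m\cdot Am+O(\delta))$, and \eqref{one} follows.

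\smallskip\noindent{\bf Step 2. The homotopy.}
By compactness there are discs $B_{s_j}(x_j)$, with $s_1\le\dots\le s_N$, and continuous functions $\phi_j:K\to[0,1]$ with $\max_j\phi_j\equiv1$, having the following property. Whenever $\phi_j(z)>0$, the $j$-th disc is $\delta$-isolated for $h(z)$ and has $\theta$-supercritical mass $m_j$. In this case we call $j$ \emph{active} at $z$. Put
$$
P_j=P^{x_j,s_j}_{1-\tau\phi_j(z)},\qquad h_\tau(z)=(P_N\circ\dots\circ P_1)_\#h(z).
$$
So we contract the smallest discs first, and $P_j$ is the identity if $j$ is not active. The measure $h_\tau(z)$ is continuous in $(z,\tau)$. For $\tau<1$ all the $P_j$ are diffeomorphisms, which gives the continuity statement in part 2.

Fix $z$, and let $i\le j$ be active. We claim that $P_i$ maps each of the two sets
$$
B_{2\delta s_j}(x_j),\qquad\Omega\setminus\overline B_{s_j/2\delta}(x_j)
$$
into itself. Since $|m_i|>\theta$, the alternative \eqref{dich} applies. If $|x_i-x_j|<2\delta s_j$, then $P_i$ preserves the first set by convexity and is the identity on the second. Otherwise $B_{2s_i}(x_i)$ lies in the second set. Then $P_i$ maps this disc into itself and fixes everything else. This proves the claim.

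It follows that, both just before and just after $P_j$ is applied, the $j$-th disc is $2\delta$-isolated and has mass $m_j+O(\delta)$. The error does not depend on the number of discs.

\smallskip\noindent{\bf Step 3. Conclusion.}
Since $m_j\cdot Am_j>2\theta|m_j|$ and $|m_j|>\theta$, we have
$$
2|m_j|-m_j\cdot Am_j/\theta'<-2c,\qquad c=\theta(\theta/\theta'-1).
$$
For small $\delta$, every vector $m_j+O(\delta)$ is therefore $\theta'$-supercritical, and the bracket in \eqref{one} is at most $-c$. Using the largest active $j$, we see that $h_\tau(z)\in\U(\theta',2\delta)$. Adding \eqref{one} over the active indices, one of which has $\phi_j(z)=1$, we obtain part 2.

For $\tau<1$ the masses of the atoms are unchanged. For $\tau=1$, let $j$ be the last index with $\phi_j(z)=1$. The map $P_j$ creates an atom of mass $m_j+O(\delta)$ at $x_j$, and the subsequent maps are diffeomorphisms. This proves part 1.
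\end{proof}

\begin{proposition}\label{compare}
For large $L$ we have $H_*(\{J_1<-L\})\cong H_*(Z_1)$.
\end{proposition}

\begin{proof}
Fix $\theta_1>\dots>\theta_5$ in $(1-\ve_0,1+\ve_0)$. Take $\delta$ so small that Lemmas \ref{improved} and \ref{contract} apply to each consecutive pair, both with $\delta$ and with $2\delta$. Put
$$
\U=\U(\theta_2,\delta)\subset\U'=\U(\theta_4,2\delta).
$$
Let $Y_i$, for $i=1,3,5$, stand either for the three spaces $Z_{\theta_i}$ or for the three spaces $X^L_{\theta_i}$. For large $L$, in both cases $Y_1\subset\U$ and $Y_3\subset\U'$. Moreover the inclusions $Y_1\subset Y_3\subset Y_5$ are isomorphisms in homology, by Proposition \ref{top} in the first case and by Lemmas \ref{deform} and \ref{dual} in the second. We show that in both cases
\begin{equation}\label{image}
H_*(Y_3)\cong\operatorname{Im}\big(H_*(\U)\to H_*(\U')\big).
\end{equation}

We represent chains by maps defined on finite complexes. In the second case we first make such a map continuous into $X$, by applying $\Pi_\ve$. For small $\ve$, the linear homotopy between the two maps stays in the open set $\U$ or $\U'$ under consideration. It is continuous into $X$ on any subcomplex where the original map was, so a boundary lying in $Y_3$ can be kept by attaching a collar.

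Suppose that a cycle of $Y_3$ bounds in $\U'$. Apply Lemma \ref{contract} to the bounding chain, with the pair $\theta_4>\theta_5$. We stop at $\tau=1$ in the first case, and at $\tau$ close to $1$ in the second. The chain is carried into $Y_5$, and its boundary stays in $Y_5$ throughout. So the cycle bounds in $Y_5$, hence in $Y_3$. Thus $H_*(Y_3)\to H_*(\U')$ is injective.

Its image is contained in the image of $H_*(\U)$, because $H_*(Y_1)\to H_*(Y_3)$ is onto. Conversely, Lemma \ref{contract} with the pair $\theta_2>\theta_3$ deforms any cycle of $\U$, inside $\U'$, into $Y_3$. This proves \eqref{image}.

The right-hand side of \eqref{image} is the same in both cases, so $H_*(X^L_{\theta_3})\cong H_*(Z_{\theta_3})$. Taking $\theta_3=1$ and using Lemmas \ref{deform} and \ref{dual}, we obtain the statement.
\end{proof}

\subsection{Conclusion}\

\smallskip
\noindent{\bf Proof of Theorems \ref{main} and \ref{todathm}.}
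The spaces $\mathcal H$ and $\M$ are contractible. By Proposition \ref{compare},
$$
\dim H_q(\mathcal H,\{J_1<-L\})=\dim H_q(\M,Z_1).
$$
By Proposition \ref{top}, this is the dimension of the part of $\mathcal B$ of weight $\mathbf m$ and degree $q$. These dimensions have the generating series
$$
\prod_{\alpha\in\mathcal R,\ |\alpha|>1}\big(1+t^{2|\alpha|-1}x^\alpha\big)\prod_{\alpha\in\mathcal R}\big(1-t^{2|\alpha|}x^\alpha\big)^{-b},
$$
which is the asserted product in both cases. The last statement of Theorem \ref{todathm} is contained in Lemma \ref{deform}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{exist}.}
Part 1 is contained in Lemma \ref{deform}. By symmetry, assume $j=m-n\ge0$, so that $s=n-j(j+1)/2$.

Suppose $s\ge0$. Each partition $s=k_1+\dots+k_p$ into distinct parts, including the empty partition when $s=0$, gives a decomposition
$$
(m,n)=\sum_{i=1}^j(i+1,i)+\sum_{i=1}^p(k_i,k_i)
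$$
into distinct non-simple roots. These decompositions yield distinct monomials of $\mathcal B$ of weight $(m,n)$, whatever the value of $b$. Together with part 1 and the classical asymptotics of partitions into distinct parts, this proves part 2.

Among the four vertices of $[m,m+1]\times[n,n+1]$, the convex function $Q$ is largest at $(m+1,n)$, where it equals $-2s$. So $\mathcal C_{m,n}$ lies in the region \eqref{parabola} if $s\ge0$, while \eqref{parabola} fails on a non-empty open subset of $\mathcal C_{m,n}$ if $s<0$.

It remains to see that \eqref{parabola} is necessary in a disc $B_R$. Let $u$ be a solution there, and put $F(v)=\rho^+e^v/\int e^u+\rho^-e^{-v}/\int e^{-u}$, so that $-\Delta u=F'(u)$. The Pohozaev identity gives
$$
\frac R2\int_{\partial B_R}(\partial_\nu u)^2=2\int_{B_R}\big(F(u)-F(0)\big)<2(\rho^++\rho^-).
$$
Consequently
$$
(\rho^+-\rho^-)^2=\Big(\int_{\partial B_R}\partial_\nu u\Big)^2\le2\pi R\int_{\partial B_R}(\partial_\nu u)^2<8\pi(\rho^++\rho^-),
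$$
which proves part 3. \qed

\end{document}
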